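\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgm}{\tilde\sigma}
\newcommand{\op}{o_{\Pp}}
\newcommand{\Op}{O_{\Pp}}

\title[Diffusion near a planar saddle]{A short proof of the scaling limit for diffusion near a planar saddle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Almada Monter and Bakhtin proved that the exit time and the exit point of a small noise diffusion passing a planar saddle have a joint scaling limit, whether or not the eigenvalues are resonant. We give a short proof of their theorem, including the explicit limiting law. One elementary change of coordinates covers the whole route from the starting point to the boundary. In these coordinates, one pathwise estimate shows that the nonlinear terms are negligible up to the exit time.
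\end{abstract}

\maketitle

\section{Introduction}

A diffusion with noise of small intensity $\eps$, started on the stable manifold of a saddle, lingers near the saddle and then leaves along the unstable manifold. The possible exits all have zero cost in the sense of Freidlin and Wentzell~\cite{FW}, so large deviations do not distinguish between them. Kifer~\cite{Kifer} showed that the exit time is asymptotic to $\lambda_+^{-1}\ln\eps^{-1}$, where $\lambda_+$ is the leading eigenvalue, and located the exit points. Limit laws for the correction to the exit time were found by Day~\cite{Day} in the plane and by Bakhtin~\cite{B08} in higher dimensions. Turner~\cite{Turner} obtained related scaling limits for Markov processes whose fluid limit has a planar saddle.

In a heteroclinic network, the exit from one saddle is the entrance to the next. One therefore has to allow an initial point at a random distance of order $\eps^\alpha$ from the stable manifold, and to prove that the exit point has a scaling of the same type. Bakhtin~\cite{nhn} did this for saddles that can be smoothly linearized. Almada Monter and Bakhtin~\cite{AB} removed that restriction in the plane; see also~\cite{thesis}. Their proof starts from the theory of finitely smooth normal forms for resonant saddles, for which see~\cite{IY}. It divides the trajectory into four pieces, estimates the two pieces near the saddle in a series of lemmas, and imports two lemmas of~\cite{nhn} and the main theorem of~\cite{Levinson}. The later paper~\cite{BCP} explains the result on a linear model and refers to~\cite{nhn,AB} for the proof.

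Here we prove the theorem of~\cite{AB} using only the stable manifold theorem and basic It\^o calculus. The argument rests on three observations.
\begin{enumerate}
\item It is enough to bring the drift to the form $\dot y_i=y_i(\lambda_i+O(y_1y_2))$. This takes four one-dimensional integrals and involves no resonances. It can be done along the entire route, so no separate analysis of the approach and the departure is needed.
\item The natural sizes of the two coordinates at time $t$ are $\eps^\alpha e^{\lambda_+t}$ and $e^{-\lambda_-t}+\eps$. Their product is bounded by a positive power of $\eps$ until the exit. A single continuity argument then disposes of the nonlinearity.
\item The exit time and the exit direction are known, up to a vanishing error, halfway through the passage. Given the past at that moment, the noise in the exit point is asymptotically a Wiener integral.
\end{enumerate}

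Several ingredients are not new. The computation for the linear model by Duhamel's principle is that of~\cite{nhn}; see also \cite[Section~2]{BCP}. Near the saddle itself, the form of the drift in~(1) is classical. Together with exponentially weighted bounds on orbits, it is a standard tool of Shilnikov's approach to deterministic saddles \cite[Chapter~2 and Appendix~A]{SSTC}. It is also the consequence of normal form theory on which the estimates of~\cite{AB} rely. Our contribution is to arrange these tools so that one estimate covers the whole passage.

Sections~\ref{sec:setting} and~\ref{sec:main} contain the assumptions and the theorem. The coordinates are constructed in Section~\ref{sec:coordinates}. Section~\ref{sec:proof} derives the theorem from three lemmas, which are proved in Sections~\ref{sec:linear}--\ref{sec:gauss}.

\section{Setting}\label{sec:setting}

Let $b:\R^2\to\R^2$ and $\sigma:\R^2\to\R^{2\times2}$ be bounded and Lipschitz, with $b\in C^\infty$, and let $W$ be a standard planar Wiener process. We study the strong solution of
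\begin{equation}\label{eq:sde}
dX_\eps=b(X_\eps)\,dt+\eps\sigma(X_\eps)\,dW,\qquad X_\eps(0)=x_0+\eps^\alpha\xi_\eps .
\end{equation}
Here $\alpha\in(0,1]$, and the random vectors $\xi_\eps$ are independent of $W$ and converge in distribution to $\xi_0$ as $\eps\to0$. We write $(\Fc_t)$ for the augmented filtration generated by $\xi_\eps$ and $W$, and $(S^t)$ for the flow of $b$.

The origin is a saddle: $b(0)=0$ and $Db(0)=\mathrm{diag}(\lambda_+,-\lambda_-)$ with $\lambda_\pm>0$. It is convenient to put $\lambda_1=\lambda_+$ and $\lambda_2=-\lambda_-$. By the stable manifold theorem \cite[Chapter~2]{PdM}, the unstable and stable manifolds $\Wc^u$ and $\Wc^s$ of the origin are the images of injective $C^\infty$ immersions $\gamma_1,\gamma_2:\R\to\R^2$ with $\gamma_j(0)=0$ and $\gamma_j'(0)=e_j$.

Let $V\ni0$ be a domain with piecewise $C^2$ boundary. We assume that the two branches of $\Wc^u$, issuing from $0$ in the directions $\pm e_1$, first meet $\partial V$ at points $q_\pm$, where they cross it transversally. Thus near $q_\pm$ the boundary is a $C^2$ curve with $V$ on one side, and $b(q_\pm)$ is not tangent to it. The point $x_0$ lies on $\Wc^s$ and its forward orbit stays in $V$. Put
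\[
K^s=\{S^tx_0:t\ge0\}\cup\{0\},\qquad K^u=\{S^tq_\pm:t\le0\}\cup\{0\},\qquad K=K^s\cup K^u .
\]
Then $K^s\cap K^u=\{0\}$, because every other point of $K^u$ is carried to $\partial V$ by the flow.

Finally, something must push the process off the stable manifold. Let $\mathcal T_x$ be the tangent line to $\Wc^s$ at $x$. We assume that at least one of the following holds:
\begin{itemize}
\item[(N1)] $\Pp\{\xi_0\in\mathcal T_{x_0}\}=0$;
\item[(N2)] $\alpha=1$, and the range of $\sigma(x)$ is not contained in $\mathcal T_x$ for some $x\in K^s$.
\end{itemize}

\begin{remark}
This is the setting of~\cite{AB}, with two tacit assumptions made explicit. The first is that the orbit of $x_0$ does not leave $V$ on its way to the saddle. The second concerns $\alpha=1$. For $\alpha<1$, \cite{AB} assumes that $\xi_0$ is almost surely not collinear with $b(x_0)$, which gives~(N1). For $\alpha=1$ no condition is stated there, but nondegeneracy of the noise is used: if $\sigma\equiv0$ and $\xi_\eps=0$, the process never exits. Condition (N2) holds as soon as $\sigma$ is invertible at one point of $K^s$. No generality is lost, since the conclusion of the theorem is false whenever (N1) and (N2) both fail; see the end of Section~\ref{sec:exit}.
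\end{remark}

\section{Main result}\label{sec:main}

Let $\tau_\eps=\inf\{t>0:X_\eps(t)\in\partial V\}$. The event $\{\tau_\eps=\infty\}$ will be shown to have vanishing probability, and quantities involving $\tau_\eps$ may be defined on it arbitrarily. We set $\sgn0=+$ and
\[
\rho=\lambda_-/\lambda_+,\qquad \beta=\min\{1,\alpha\rho\}.
\]

\begin{theorem}[Almada Monter and Bakhtin {\cite[Theorem~1]{AB}}]\label{thm:main}
There are random variables $\psi_\eps$ and random vectors $\phi_\eps$ such that
\[
X_\eps(\tau_\eps)=q_{\sgn\psi_\eps}+\eps^\beta\phi_\eps
\]
and, as $\eps\to0$,
\begin{equation}\label{eq:limit}
\Big(\psi_\eps,\ \phi_\eps,\ \tau_\eps+\frac{\alpha}{\lambda_+}\ln\eps\Big)
\ \stackrel{Law}{\longrightarrow}\
\Big(\psi,\ \theta\,u_{\sgn\psi},\ \frac1{\lambda_+}\ln\frac{\ell_{\sgn\psi}}{\psi}\Big).
\end{equation}
Here $\psi\ne0$ almost surely, and
\begin{align*}
\psi&=\nu\,\xi_0+\one_{\{\alpha=1\}}\sqrt{v_0}\;\Nc_1,\\
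\theta&=\one_{\{\alpha\rho\le1\}}\,y_0\Big(\frac{\psi}{\ell_{\sgn\psi}}\Big)^{\rho}
+\one_{\{\alpha\rho\ge1\}}\sqrt{v_{\sgn\psi}}\;\Nc_2,
\end{align*}
where $\xi_0,\Nc_1,\Nc_2$ are independent and $\Nc_1,\Nc_2$ are standard Gaussian. The row vector $\nu$, the numbers $y_0,\ell_\pm,v_0,v_\pm$ and the vectors $u_\pm$ are deterministic and are given by \eqref{eq:constants}--\eqref{eq:boundary} below.
\end{theorem}

\section{Coordinates along the invariant manifolds}\label{sec:coordinates}

\begin{lemma}\label{lem:chart}
There is a $C^\infty$ diffeomorphism $f=(f_1,f_2)$ of a neighborhood $G$ of $K$ onto an open subset of $\R^2$ such that $f(0)=0$, $Df(0)=I$, $f_1=0$ on $K^s$, $f_2=0$ on $K^u$, and
\begin{equation}\label{eq:form}
Df_i\,b=(\lambda_i+f_1f_2\,p_i)\,f_i,\qquad i=1,2,
\end{equation}
for some $p_1,p_2\in C^\infty(G)$.
\end{lemma}

\begin{proof}
We use two standard facts about smooth maps on open subsets of $\R^2$.
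\begin{itemize}
\item[(a)] A map into $\R^2$ that is injective on a compact set, and has invertible derivative at each point of that set, is a diffeomorphism on a neighborhood of it.
\item[(b)] A function that vanishes wherever $z_i=0$ is $z_i$ times a smooth function.
\end{itemize}

We first straighten $K$. Write $K^u=\gamma_1(J_1)$ and $K^s=\gamma_2(J_2)$ with compact intervals $J_j\ni0$, and let $\Gamma=J_1e_1\cup J_2e_2$. Choose smooth vectors $n_j(r)$, nowhere collinear with $\gamma_j'(r)$, with $n_1=e_2$ and $n_2=e_1$ near $r=0$. (Interpolate near $0$ between these constant vectors and the unit normals.) Blend the two curves by setting
\[
g(z)=\gamma_1(z_1)+\gamma_2(z_2)+z_2\big(n_1(z_1)-e_2\big)+z_1\big(n_2(z_2)-e_1\big).
\]
Then $g(re_j)=\gamma_j(r)$, and the columns of $Dg(re_j)$ are $\gamma_j'(r)$ and $n_j(r)$. By~(a), $g$ is a diffeomorphism near $\Gamma$. In the coordinates $z$ the drift is tangent to both axes, so by~(b) it has the form
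\[
\dot z_i=z_i\,a_i(z),\qquad a_i(0)=\lambda_i .
\]
The origin is the only zero of $b$ on $\Wc^u\cup\Wc^s$. Hence $a_j(re_j)$ does not vanish and has the sign of $\lambda_j$.

Next we make the rates constant on the axes. The functions
\[
h_{ij}(r)=\int_0^r\frac{a_i(se_j)-\lambda_i}{s\,a_j(se_j)}\,ds,\qquad i,j\in\{1,2\},
\]
are smooth near $J_j$. Put $F_i(z)=z_i\exp\{-h_{i1}(z_1)-h_{i2}(z_2)\}$. Along the flow,
\[
\dot F_i=(\lambda_i+c_i)F_i,\qquad
c_i(z)=a_i(z)-\lambda_i-\sum_{j=1}^2z_j\,a_j(z)\,h_{ij}'(z_j).
\]
By the choice of $h_{ij}$, the function $c_i$ vanishes on both axes. Applying~(b) twice, we see that it is a smooth multiple of $z_1z_2$, and hence of $F_1F_2$.

The map $F=(F_1,F_2)$ sends each axis into itself. The matrix $DF(re_j)$ is therefore triangular, and its diagonal entries are
\[
\partial_jF_j=e^{-h_{jj}(r)}\frac{\lambda_j}{a_j(re_j)}>0,\qquad
\partial_iF_i=e^{-h_{ij}(r)}>0\quad(i\ne j).
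\]
In particular $F$ is injective on $\Gamma$, so it is a diffeomorphism near $\Gamma$ by~(a). Take $f=F\circ g^{-1}$.
\end{proof}

We can now define the constants of Theorem~\ref{thm:main}. Let $\sgm_i=Df_i\,\sigma$, a row vector, and
\begin{gather}
\nu=Df_1(x_0),\qquad y_0=f_2(x_0),\qquad \ell_\pm=f_1(q_\pm),\label{eq:constants}\\
v_0=\int_0^\infty e^{-2\lambda_+s}|\sgm_1(S^sx_0)|^2ds,\qquad
v_\pm=\int_{-\infty}^0e^{2\lambda_-s}|\sgm_2(S^sq_\pm)|^2ds.\label{eq:variances}
\end{gather}
Note that $\ell_-<0<\ell_+$. The kernel of $Df_2(q_\pm)$ is spanned by $b(q_\pm)$, so by transversality $f_2$ is a local coordinate on $\partial V$ near $q_\pm$. Thus
\begin{equation}\label{eq:boundary}
x-q_\pm=f_2(x)\big(u_\pm+o(1)\big)\quad\text{as }x\to q_\pm,\ x\in\partial V,
\end{equation}
where $u_\pm$ is the tangent vector to $\partial V$ at $q_\pm$ with $Df_2(q_\pm)u_\pm=1$.

For $x\in K^s$ the kernel of $Df_1(x)$ is $\mathcal T_x$. So (N1) says that $\nu\xi_0\ne0$ almost surely, and (N2) says that $\alpha=1$ and $v_0>0$. Consequently,
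\begin{equation}\label{eq:nondeg}
\text{(N1) or (N2) holds}\quad\Longleftrightarrow\quad\Pp\{\psi=0\}=0 .
\end{equation}

By~\eqref{eq:form}, the flow on the axes is linear. In particular,
\begin{equation}\label{eq:orbits}
f(S^tx_0)=(0,e^{-\lambda_-t}y_0),\qquad f(S^{-t}q_\pm)=(e^{-\lambda_+t}\ell_\pm,0),\qquad t\ge0 .
\end{equation}
Also, the points of the first axis just beyond $f(q_\pm)$ are the images of $S^tq_\pm$ for small $t>0$, and these lie outside $\bar V$. Hence, for a small fixed $\delta>0$, the open set
\[
U=\{x\in V\cap G:\ \dist(f(x),f(K))<\delta\}
\]
has compact closure in $G$, contains $K\setminus\{q_-,q_+\}$, and satisfies
\begin{equation}\label{eq:U}
\partial U\cap\{f_2=0\}=\{q_-,q_+\},\qquad \partial U=\partial V\ \text{ near }q_\pm .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

All limits are taken as $\eps\to0$. We abbreviate ``with probability tending to one'' to w.h.p. The notation $Z_\eps=\Op(a_\eps)$ means that $Z_\eps/a_\eps$ is tight in the limit, and $Z_\eps=\op(1)$ means that $Z_\eps\to0$ in probability. Such a bound is \emph{uniform} in $t$ if it holds for the supremum over the indicated range. The letter $C$ denotes deterministic constants independent of $\eps$ and $t$.

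Replacing $\xi_\eps$ by $0$ on an event of vanishing probability, we may assume that $X_\eps(0)\in U$. We write $X$ for $X_\eps$ and set
\[
t_\eps=\frac{\alpha}{\lambda_+}\ln\frac1\eps,\qquad s_\eps=\frac{t_\eps}2,\qquad T_\eps=t_\eps+\ln t_\eps,\qquad
\zeta=T_\eps\wedge\inf\{t:X(t)\notin U\},
\]
taking $\eps$ so small that $t_\eps>1$. Note that $\zeta\le\tau_\eps$. Let $Y(t)=f(X(t))$ for $t\le\zeta$, and
\[
M_i(t)=\int_0^{t\wedge\zeta}e^{-\lambda_is}\,\sgm_i(X(s))\,dW(s),\qquad t\ge0 .
\]
The first lemma says that $Y$ behaves as if the drift were linear.

\begin{lemma}\label{lem:linear}
Uniformly in $t\ge0$,
\begin{equation}\label{eq:M}
M_1(t)=\Op(1),\qquad e^{-\lambda_-t}M_2(t)=\Op(\sqrt{t_\eps}).
\end{equation}
Uniformly in $t\in[0,\zeta]$,
\begin{align}
Y_1(t)&=e^{\lambda_+(t-t_\eps)}\big(\nu\xi_\eps+\eps^{1-\alpha}M_1(t)+\op(1)\big),\label{eq:Y1}\\
Y_2(t)&=e^{-\lambda_-t}\big(y_0+\op(1)\big)+\eps\big(e^{-\lambda_-t}M_2(t)+\op(1)\big).\label{eq:Y2}
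\end{align}
\end{lemma}

We define
\[
\psi_\eps=\nu\xi_\eps+\eps^{1-\alpha}\int_0^{s_\eps}e^{-\lambda_+s}\,\sgm_1(S^sx_0)\,dW(s).
\]
The integral is centered Gaussian, is independent of $\xi_\eps$, and has variance tending to $v_0$. So $\psi_\eps\to\psi$ in distribution, and $1/\psi_\eps=\Op(1)$ by~\eqref{eq:nondeg}. Our predictions for the exit point and the exit time are
\[
q_\eps=q_{\sgn\psi_\eps},\qquad
\bar\tau=t_\eps+\frac1{\lambda_+}\ln\frac{\ell_\eps}{\psi_\eps},\qquad\text{where }\ell_\eps=\ell_{\sgn\psi_\eps},
\]
with $\bar\tau=t_\eps$ if $\psi_\eps=0$. Both are $\Fc_{s_\eps}$-measurable, and $\bar\tau=t_\eps+\Op(1)$.

\begin{lemma}\label{lem:exit}
W.h.p.\ $\zeta=\tau_\eps$. Moreover, $\zeta=\bar\tau+\op(1)$, $X(\zeta)=q_\eps+\op(1)$, and
\begin{equation}\label{eq:follow}
X(t)=S^{t-\bar\tau}q_\eps+\op(1)\quad\text{uniformly in }t\in[s_\eps,\zeta\wedge\bar\tau].
\end{equation}
\end{lemma}

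\begin{lemma}\label{lem:gauss}
The pair $\big(\psi_\eps,\ e^{-\lambda_-\zeta}M_2(\zeta)\big)$ converges in distribution to $\big(\psi,\ \sqrt{v_{\sgn\psi}}\,\Nc_2\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\phi_\eps=\eps^{-\beta}(X(\tau_\eps)-q_\eps)$. By Lemma~\ref{lem:exit} and~\eqref{eq:boundary},
\[
\tau_\eps-t_\eps=\frac1{\lambda_+}\ln\frac{\ell_\eps}{\psi_\eps}+\op(1),\qquad
\phi_\eps=\eps^{-\beta}Y_2(\zeta)\big(u_{\sgn\psi_\eps}+\op(1)\big)\quad\text{w.h.p.}
\]
The first relation gives $e^{-\lambda_-\zeta}=\eps^{\alpha\rho}\big((\psi_\eps/\ell_\eps)^\rho+\op(1)\big)$. Inserting this into~\eqref{eq:Y2}, we get
\[
\eps^{-\beta}Y_2(\zeta)=\eps^{\alpha\rho-\beta}\,y_0\Big(\frac{\psi_\eps}{\ell_\eps}\Big)^\rho
+\eps^{1-\beta}\,e^{-\lambda_-\zeta}M_2(\zeta)+\op(1).
\]
The two powers of $\eps$ tend to $\one_{\{\alpha\rho\le1\}}$ and $\one_{\{\alpha\rho\ge1\}}$, respectively. Since $\psi\ne0$ almost surely, \eqref{eq:limit} follows from Lemma~\ref{lem:gauss} and the continuous mapping theorem.
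\end{proof}

\section{Proof of Lemma~\ref{lem:linear}}\label{sec:linear}

We need only one estimate for stochastic integrals. If $h$ is progressively measurable with $\int_0^\infty|h|^2ds<\infty$ almost surely, then for all $a,c>0$,
\begin{equation}\label{eq:doob}
\Pp\Big\{\sup_{t\ge0}\Big|\int_0^th\,dW\Big|>a\Big\}\le\frac c{a^2}+\Pp\Big\{\int_0^\infty|h|^2ds>c\Big\}.
\end{equation}
To see this, stop when $\int_0^t|h|^2ds$ reaches $c$ and apply Doob's inequality.

Since $\sgm_i$ is bounded on $\bar U$, \eqref{eq:doob} gives the bound on $M_1$. It also shows that $B(t)=\int_0^{t\wedge\zeta}\sgm_2(X)\,dW$ is uniformly $\Op(\sqrt{t_\eps})$. Integration by parts gives
\[
e^{-\lambda_-t}M_2(t)=B(t)-\lambda_-\int_0^te^{-\lambda_-(t-s)}B(s)\,ds .
\]
The right side is at most $2\sup|B|$ in absolute value, so \eqref{eq:M} is proved.

By It\^o's formula and~\eqref{eq:form}, on $[0,\zeta]$ we have
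\[
dY_i=(\lambda_iY_i+H_i)\,dt+\eps\,\sgm_i(X)\,dW,\qquad |H_i|\le C\big(|Y_1Y_2Y_i|+\eps^2\big),
\]
where $H_i=Y_1Y_2Y_i\,p_i(X)+\frac{\eps^2}2\tr(\sigma^{\top}D^2f_i\,\sigma)(X)$. Duhamel's principle gives $Y_i=L_i+R_i$ with
\[
L_i(t)=e^{\lambda_it}\big(Y_i(0)+\eps M_i(t)\big),\qquad R_i(t)=\int_0^te^{\lambda_i(t-s)}H_i(s)\,ds .
\]
Here $Y_1(0)=\eps^\alpha(\nu\xi_\eps+\op(1))$ and $Y_2(0)=y_0+\op(1)$. Introduce the weights
\[
w_1(t)=\eps^\alpha e^{\lambda_+t}=e^{\lambda_+(t-t_\eps)},\qquad w_2(t)=e^{-\lambda_-t}+\eps .
\]
To obtain \eqref{eq:Y1} and~\eqref{eq:Y2}, it suffices to show that $R_i/w_i=\op(1)$ uniformly on $[0,\zeta]$.

The weights satisfy $w_i\ge\eps$ and
\begin{align}
e^{\lambda_i(t-s)}w_i(s)&\le w_i(t),&&0\le s\le t,\label{eq:w1}\\
w_1(t)\,w_2(t)&\le2\,t_\eps^{\lambda_+}e^{-(\lambda_+\wedge\lambda_-)t_\eps},&&0\le t\le T_\eps .\label{eq:w2}
\end{align}
For~\eqref{eq:w2}, note that $w_1(t)e^{-\lambda_-t}$ and $\eps w_1(t)$ are monotone in $t$. It is enough to check them at $t=0$ and $t=T_\eps$, using $\eps\le e^{-\lambda_+t_\eps}$.

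By~\eqref{eq:M}, $L_i/w_i=\Op(\sqrt{t_\eps})$ uniformly. So w.h.p.\ $|L_i|\le t_\eps w_i$ on $[0,\zeta]$ for $i=1,2$, and we argue pathwise on this event. Let $t^*$ be the first time in $[0,\zeta]$ at which $|Y_i|\ge2t_\eps w_i$ for some $i$, with $t^*=\zeta$ if there is none. On $[0,t^*]$,
\[
|H_i|\le C\big(t_\eps^3\,w_1w_2+\eps\big)\,w_i .
\]
By \eqref{eq:w1} and~\eqref{eq:w2}, it follows that on $[0,t^*]$,
\[
|R_i|\le\delta_\eps w_i,\qquad
\delta_\eps=C\,T_\eps\big(t_\eps^{3+\lambda_+}e^{-(\lambda_+\wedge\lambda_-)t_\eps}+\eps\big)\to0 .
\]
Thus, for small $\eps$, we have $|Y_i(t^*)|\le(t_\eps+\delta_\eps)w_i(t^*)<2t_\eps w_i(t^*)$ for both $i$. This forces $t^*=\zeta$, so $|R_i|\le\delta_\eps w_i$ on all of $[0,\zeta]$. \qed

\section{Proof of Lemma~\ref{lem:exit}}\label{sec:exit}

We use without further mention that $f^{-1}$ is uniformly continuous on $f(\bar U)$, and $\sgm_i$ on $\bar U$.

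By Lemma~\ref{lem:linear}, $Y_2(t)=e^{-\lambda_-t}y_0+\op(1)$ uniformly on $[0,\zeta]$, and $Y_1(t)=\op(1)$ uniformly on $[0,\zeta\wedge s_\eps]$. In view of~\eqref{eq:orbits},
\[
X(t)=S^tx_0+\op(1)\quad\text{uniformly in }t\in[0,\zeta\wedge s_\eps].
\]
As $K^s$ is a compact subset of $U$, we conclude that $\zeta>s_\eps$ w.h.p. We also conclude that
\[
\int_0^\infty e^{-2\lambda_+s}\big|\sgm_1(X(s))\one_{\{s\le\zeta\}}-\sgm_1(S^sx_0)\one_{\{s\le s_\eps\}}\big|^2ds=\op(1).
\]
By~\eqref{eq:doob}, then, $\nu\xi_\eps+\eps^{1-\alpha}M_1(t)=\psi_\eps+\op(1)$ uniformly in $t\ge s_\eps$. Therefore, uniformly in $t\in[s_\eps,\zeta]$,
\begin{equation}\label{eq:late}
Y_1(t)=e^{\lambda_+(t-t_\eps)}\big(\psi_\eps+\op(1)\big),\qquad Y_2(t)=\op(1).
\end{equation}

Now $Y_1$ is bounded, $1/\psi_\eps=\Op(1)$, and $e^{\lambda_+(T_\eps-t_\eps)}\to\infty$. So w.h.p.\ $\zeta<T_\eps$, and then $X(\zeta)\in\partial U$. Since $\partial U$ is compact and $f_2(X(\zeta))=\op(1)$, \eqref{eq:U} shows that the distance from $X(\zeta)$ to $\{q_-,q_+\}$ is $\op(1)$. By \eqref{eq:U} again, w.h.p.\ $X(\zeta)\in\partial V$, that is, $\zeta=\tau_\eps$.

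By~\eqref{eq:late}, $Y_1(\zeta)$ has the sign of $\psi_\eps$ w.h.p. Hence $X(\zeta)=q_\eps+\op(1)$ and $Y_1(\zeta)=\ell_\eps+\op(1)$. The definition of $\bar\tau$ lets us rewrite the first part of~\eqref{eq:late} as
\[
Y_1(t)=e^{\lambda_+(t-\bar\tau)}\,\ell_\eps\,\big(1+\op(1)\big).
\]
Taking $t=\zeta$ gives $\zeta=\bar\tau+\op(1)$. Taking $t\le\zeta\wedge\bar\tau$ and comparing with~\eqref{eq:orbits} gives~\eqref{eq:follow}. \qed

\begin{remark}
Suppose that (N1) and (N2) both fail, so that $\Pp\{\psi\ne0\}<1$ by~\eqref{eq:nondeg}. The derivation of~\eqref{eq:late} remains valid. Fix $r>0$. On the event $\{\tau_\eps\le t_\eps+r\}$ we have $X(\zeta)\in\partial U$ for small $\eps$. Then \eqref{eq:U} and~\eqref{eq:late} give $|\psi_\eps|\ge\frac12e^{-\lambda_+r}\min|\ell_\pm|$, except on an event of vanishing probability. Thus $\limsup\Pp\{\tau_\eps\le t_\eps+r\}\le\Pp\{\psi\ne0\}<1$ for every $r$, and $\tau_\eps-t_\eps$ is not tight.
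\end{remark}

\section{Proof of Lemma~\ref{lem:gauss}}\label{sec:gauss}

For $s\ge s_\eps$, let
\begin{align*}
k(s)&=e^{\lambda_-(s-\bar\tau)}\,\sgm_2(X(s))\,\one_{\{s\le\zeta\}},\\
\bar k(s)&=e^{\lambda_-(s-\bar\tau)}\,\sgm_2(S^{s-\bar\tau}q_\eps)\,\one_{\{s\le\bar\tau\}}.
\end{align*}
Both processes are adapted, because $\bar\tau$ and $q_\eps$ are $\Fc_{s_\eps}$-measurable. For the same reason,
\[
e^{-\lambda_-\bar\tau}M_2(\zeta)=e^{-\lambda_-\bar\tau}M_2(s_\eps)+\int_{s_\eps}^\infty k\,dW .
\]
The first term on the right is $\Op(e^{-\lambda_-s_\eps}\sqrt{t_\eps})=\op(1)$, by \eqref{eq:M} and $\bar\tau=2s_\eps+\Op(1)$. By Lemma~\ref{lem:exit},
\begin{multline*}
\int_{s_\eps}^\infty|k-\bar k|^2ds\le
C\sup_{s_\eps\le s\le\zeta\wedge\bar\tau}\big|\sgm_2(X(s))-\sgm_2(S^{s-\bar\tau}q_\eps)\big|^2\\
+C\big|e^{2\lambda_-(\zeta-\bar\tau)}-1\big|=\op(1).
\end{multline*}
So \eqref{eq:doob} yields
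\[
e^{-\lambda_-\bar\tau}M_2(\zeta)=N_\eps+\op(1),\qquad N_\eps=\int_{s_\eps}^\infty\bar k\,dW .
\]

The whole function $\bar k$ is $\Fc_{s_\eps}$-measurable, while the increments of $W$ after $s_\eps$ are independent of $\Fc_{s_\eps}$. Given $\Fc_{s_\eps}$, the variable $N_\eps$ is therefore centered Gaussian with variance
\[
\int_{(s_\eps-\bar\tau)\wedge0}^0e^{2\lambda_-s}\,|\sgm_2(S^sq_\eps)|^2ds=v_{\sgn\psi_\eps}+\op(1).
\]
Since $\psi_\eps$ is $\Fc_{s_\eps}$-measurable and $\psi\ne0$ almost surely, $(\psi_\eps,N_\eps)$ converges in distribution to $(\psi,\sqrt{v_{\sgn\psi}}\,\Nc_2)$. Finally, $\zeta=\bar\tau+\op(1)$ gives $e^{-\lambda_-\zeta}M_2(\zeta)=N_\eps+\op(1)$, which proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{thesis}
S.~A. Almada Monter, \emph{Scaling limit for the diffusion exit problem}, Ph.D. thesis, Georgia Institute of Technology, 2011; arXiv:1110.2302.

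\bibitem{AB}
S.~A. Almada Monter and Y.~Bakhtin, \emph{Normal forms approach to diffusion near hyperbolic equilibria}, Nonlinearity \textbf{24} (2011), 1883--1907. We refer to the version arXiv:1006.3000.

\bibitem{Levinson}
S.~A. Almada Monter and Y.~Bakhtin, \emph{Scaling limit for the diffusion exit problem in the Levinson case}, Stochastic Process. Appl. \textbf{121} (2011), 24--37.

\bibitem{B08}
Y.~Bakhtin, \emph{Exit asymptotics for small diffusion about an unstable equilibrium}, Stochastic Process. Appl. \textbf{118} (2008), 839--851.

\bibitem{nhn}
Y.~Bakhtin, \emph{Noisy heteroclinic networks}, Probab. Theory Related Fields \textbf{150} (2011), 1--42.

\bibitem{BCP}
Y.~Bakhtin, H.-B. Chen and Z.~Pajor-Gyulai, \emph{Rare transitions in noisy heteroclinic networks}, arXiv:2205.00326.

\bibitem{Day}
M.~V. Day, \emph{On the exit law from saddle points}, Stochastic Process. Appl. \textbf{60} (1995), 287--311.

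\bibitem{FW}
M.~I. Freidlin and A.~D. Wentzell, \emph{Random perturbations of dynamical systems}, 2nd ed., Springer, New York, 1998.

\bibitem{IY}
Yu.~S. Il'yashenko and S.~Yu. Yakovenko, \emph{Finitely-smooth normal forms of local families of diffeomorphisms and vector fields}, Russian Math. Surveys \textbf{46} (1991), no.~1, 1--43.

\bibitem{Kifer}
Y.~Kifer, \emph{The exit problem for small random perturbations of dynamical systems with a hyperbolic fixed point}, Israel J. Math. \textbf{40} (1981), 74--96.

\bibitem{PdM}
J.~Palis and W.~de Melo, \emph{Geometric theory of dynamical systems: an introduction}, Springer, New York, 1982.

\bibitem{SSTC}
L.~P. Shilnikov, A.~L. Shilnikov, D.~V. Turaev and L.~O. Chua, \emph{Methods of qualitative theory in nonlinear dynamics, Part~I}, World Scientific, Singapore, 1998.

\bibitem{Turner}
A.~G. Turner, \emph{Convergence of Markov processes near saddle fixed points}, Ann. Probab. \textbf{35} (2007), 1141--1171.

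\end{thebibliography}

\end{document}
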